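\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum positivity for two primes]
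{Positivity for quantum cluster algebras whose lacing number is a product of two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ and $p$ be distinct primes. We prove that the quantum theta
functions of a cluster algebra of any rank have nonnegative coefficients and
structure constants when its symmetrizer has entries in $\{1,\ell,\ell p\}$.
This decides the positivity of the theta basis for all connected exchange
matrices with lacing number $\ell p$, and gives new cases of the positivity
conjecture of Berenstein and Zelevinsky. Like Gei{\ss}, Leclerc and
Schr\"oer, we use truncated polynomial rings in place of field extensions.
The main step realizes wall-crossing invariants as Hilbert series of
Cohen-Macaulay modules, and then deforms these modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm

\section{Introduction and main results}

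Berenstein and Zelevinsky \cite{BZ} proved that quantum cluster variables are
Laurent polynomials in the variables of any seed, and conjectured that their
coefficients are nonnegative. For skew-symmetric exchange matrices this is a
theorem of Davison \cite{Da}, which Davison and Mandel \cite{DM} strengthened
to the positivity of the whole quantum theta basis. For skew-symmetrizable
matrices the stronger statement can fail. Lee, Li, Rupel and Zelevinsky
\cite{LLRZ1} found a negative coefficient in rank $2$ for the symmetrizer
$(2,3)$, and predicted that there is none if one entry of the symmetrizer
divides the other. In this paper we settle the corresponding question in every
rank, when the lacing number is a product of two distinct primes.

Here is the setting. Let $\Sigma=(\Lambda,\tB)$ be a quantum seed with $n$
mutable variables, exchange matrix $B$ and symmetrizer
$D=\mathrm{diag}(d_i)$. Its quantum torus is defined over $\Z[v^{\pm1}]$, and
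the frozen variables are inverted. The \emph{lacing number} of $\Sigma$ is
$\lcm(d_i)/\gcd(d_i)$. We write $\vartheta_g$ for the quantum theta functions
of $\Sigma$. Such a function has an expansion at every point of the
scattering diagram, and is called \emph{positive} if all these expansions have
coefficients in $\N[v^{\pm1}]$. (See Sections~\ref{sec:seeds} and
\ref{sec:theta} for the definitions.) Throughout, $\ell$ and $p$ are distinct
primes.

\begin{Thm}\label{Thm1}
Suppose that $d_i\in\{d_0,\,\ell d_0,\,\ell p\,d_0\}$ for some integer $d_0$
and all $1\le i\le n$.
\begin{itemize}
\item[(a)] Every $\vartheta_g$ is positive.
\item[(b)] A product of theta functions is a, possibly infinite, linear
combination of theta functions with coefficients in $\N[v^{\pm1}]$.
\item[(c)] The Laurent expansion of any quantum cluster monomial in any seed
has coefficients in $\N[v^{\pm1}]$.
\end{itemize}
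\end{Thm}

There is no assumption on the rank or on the oriented cycles of $B$. Together
with the obstruction known from rank $2$, this gives a classification.

\begin{Thm}\label{Thm2}
Let $B$ be connected with lacing number $\ell p$. The theta functions of all
seeds mutation equivalent to $\Sigma$ are positive if and only if the $d_i$
are totally ordered by divisibility.
\end{Thm}

Part (c) of Theorem~\ref{Thm1} extends to many seeds with other lacing numbers
(Theorem~\ref{thm:split}). We prove neither the conjecture of Berenstein and
Zelevinsky in general, nor Theorem~\ref{Thm2} for an arbitrary lacing number.

The proof of \cite{DM} does not carry over, for the following reason. Each
wall of the scattering diagram has a \emph{period}, which plays the role of
$d_i$. Vertices with $d_i=1$ and $d_j=6$ already create walls of periods $2$
and $3$, which are incomparable. If two such walls are given by plain quantum
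dilogarithms, their collision produces the polynomial
\[
\frac{(1-q)(1-q^6)}{(1-q^2)(1-q^3)}=1-q+q^2 .
\]
So we must find a property which is stronger than positivity and survives all
collisions. Put $[k]=1+q+\dots+q^{k-1}$ and
\begin{equation}\label{eq:he}
h_1=\frac1{1-q},\qquad h_\ell=\frac1{1-q^\ell},\qquad
h_{\ell p}=\frac1{1-q^{\ell p}},\qquad h_p=\frac{[\ell]}{1-q^p}.
\end{equation}
The numerator of $h_p$ is the extra property. We call the plethystic
exponentials of these four series \emph{elementary factors}
(Definition~\ref{def:elem}), and we prove:

\begin{Thm}\label{Thm3}
Let $f'$ and $f''$ be elementary factors of classes $\alpha'$ and $\alpha''$,
with $\omega(\alpha',\alpha'')<0$. Then $f'f''=f''\,\Pi\,f'$, where $\Pi$ is a
product of elementary factors of classes $a\alpha'+b\alpha''$ with $a,b\ge1$,
ordered by increasing $a/b$ and finite in each degree.
\end{Thm}

Our construction resembles the one by which Gei{\ss}, Leclerc and Schr\"oer
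\cite{GLS1,GLS5} obtained Caldero-Chapoton formulas in non-symmetric type. A
vertex is modelled by free modules over a truncated polynomial ring rather
than by a field extension, and two vertices are linked by equating powers of
their loops. In our setting, a wall of period $e$ becomes a wall of
period $L\in e\N$ tensored with $\C[\epsilon]/(\epsilon^{L/e})$, and two walls
are linked by an equation such as $x^p=u$. We show that the factors of $\Pi$
are then given by Hilbert series of Cohen-Macaulay modules
(Proposition~\ref{prop:model}). In most cases these modules split into pieces
of the required form. In one case the pieces are not of this form
(Section~\ref{ex:dp}), and Theorem~\ref{Thm3} holds only for their sum. There
we deform $x^p=u$ to $(x-t)^p=u$. The Hilbert series does not change, but a
congruence modulo $\ell$ shows that the module acquires an injective operator
of degree $1$. Its determinant yields the numerator $[\ell]$.

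Let us situate this among earlier results. Tang proved the universal
positivity of the rank $2$ greedy elements conjectured in
\cite{LLRZ1,LLRZ2}, see \cite{T2}. He also proved Laurent positivity in rank
$3$ \cite{T1}, using a companion manuscript on the mutation-acyclic case. The
preprint \cite{PB} treats quantum unipotent cells of non-symmetric type by
means of quiver Hecke algebras, and records the general skew-symmetrizable
case as largely open. The failure of positivity for theta functions and
scattering diagrams is studied in \cite{CFM,Na}.

Several of our tools are adaptations. Sections~\ref{sec:seeds}--\ref{sec:mut}
and the reduction to two walls follow \cite{KS,Br,GHKK,Ma,DM}. We give proofs
because we need them for skew-symmetrizable quantum seeds. The resolution of
Section~\ref{sec:res} is a cellular resolution in the sense of \cite{BS}, close
to those of \cite{BPS,MSW}. Its Euler characteristic is computed with
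Reineke's formula \cite{Re} and Spitzer's cyclic argument \cite{Sp}. The
resulting modules take the place of the intersection cohomology of \cite{MR}.
Lemma~\ref{lem:park} is a special case of a result of Haiman \cite{Ha}.

Sections~\ref{sec:seeds}, \ref{sec:theta} and \ref{sec:mut} set up scattering
diagrams, theta functions and mutations. The Cohen-Macaulay modules are built
in Sections~\ref{sec:res} and \ref{sec:model}, and analyzed in
Sections~\ref{sec:trunc} and \ref{sec:deform}. We prove Theorem~\ref{Thm3} in
Section~\ref{sec:thm3}, and Theorems~\ref{Thm1} and \ref{Thm2} in
Section~\ref{sec:thm1}. Section~\ref{sec:sym} treats other symmetrizers, and
Section~\ref{sec:ex} contains examples.

\section{Quantum seeds and scattering diagrams}\label{sec:seeds}

Until the end of Section~\ref{sec:mut} the symmetrizer is arbitrary.

\subsection{Quantum seeds}
We follow \cite{BZ}. Let $M=\Z^{\tilde n}$ and $N=\Z^n$, with bases $(f_i)$
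and $(e_i)$. The form $\Lambda$ on $M$ is skew-symmetric, and
$\Lambda(\tB e_j,f_i)=\delta_{ij}d_j$. In particular $\tB\colon N\to M$ is
injective. The quantum torus $\cT$ has basis $X^g$ $(g\in M)$, with
$X^gX^{g'}=v^{\Lambda(g,g')}X^{g+g'}$.

Fix a common divisor $d_0$ of the $d_i$, and put $c_i=d_i/d_0$ and
$q^{1/2}=v^{d_0}$. For $\alpha,\beta\in N$ and $g\in M$ set
\[
Y^\alpha=X^{\tB\alpha},\qquad
\omega(\alpha,\beta)=\sum_{i,j}c_ib_{ij}\alpha_i\beta_j,\qquad
\bar g(\alpha)=\sum_i c_ig_i\alpha_i,
\]
and write $Y_i=Y^{e_i}$. Then $\omega$ is skew-symmetric,
$\overline{\tB\beta}=\omega(-,\beta)$, and
\[
Y^\alpha Y^\beta=q^{\omega(\alpha,\beta)/2}Y^{\alpha+\beta},\qquad
Y^\alpha X^g=q^{\bar g(\alpha)}X^gY^\alpha .
\]
The \emph{period} of $\alpha$ is $\per(\alpha)=\gcd_i(c_i\alpha_i)$. It divides
all the integers $\bar g(\alpha)$ and $\omega(\alpha,\beta)$.

\subsection{Elementary factors}
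For $h\in\Q((q^{1/2}))$ and a parity $\pi\in\Z/2$, let
\[
\E^\pi(h;y)=\exp\Big(\sum_{j\ge1}\frac{(-1)^{(j-1)\pi}}{j}\,h(q^j)\,y^j\Big).
\]
This turns sums of series $h$ into products. If $h=\ch W$ is the Hilbert
series of a graded vector space, the coefficient of $y^a$ is the Hilbert series
of the $a$th symmetric power of $W$ for $\pi=0$, and of the $a$th exterior power
for $\pi=1$. For $f=\E^\pi(h;Y^\alpha)$ and $j=\bar g(\alpha)$ we have
\begin{equation}\label{eq:bend}
f^{-1}X^gf=X^g\,\E^\pi((1-q^j)h;Y^\alpha),\qquad
fX^gf^{-1}=X^g\,\E^\pi((q^j-1)h;Y^\alpha).
\end{equation}
The quantum dilogarithm of the vertex $i$ is
\[
\E_i=\E^1\Big(\frac{q^{c_i/2}}{1-q^{c_i}};Y_i\Big)
=\prod_{k\ge0}\big(1+v^{(2k+1)d_i}Y_i\big).
\]
Let $N^+=\N^n\setminus\{0\}$, with degree $|\alpha|=\sum\alpha_i$.

\begin{Def}\label{def:elem}
An \emph{elementary factor} of class $\alpha\in N^+$ and type $e$ is a series
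$\E^\pi(q^sh_e;Y^\alpha)$, where $s\in\frac12\Z$, $\pi\in\Z/2$, and $e$ divides
both $\ell p$ and $\per(\alpha)$.
\end{Def}

Under the hypothesis of Theorem~\ref{Thm1}, every $\E_i$ is elementary.

\subsection{Scattering diagrams}
Consider the group of series $G=1+\sum_{\alpha\in N^+}G_\alpha Y^\alpha$ with
coefficients in $\Q((v))$. For a real linear form $\theta$ on $N$, induction on
the degree gives a unique factorization
\[
G=G^-_\theta\,G^0_\theta\,G^+_\theta
\]
whose factors involve only classes on which $\theta$ is negative, zero and
positive, respectively. Modulo terms of degree $>k$, it depends only on the
signs of $\theta$ in degrees $\le k$. Modulo such terms, and for small
$\varepsilon>0$,
\begin{equation}\label{eq:perturb}
G^-_{\theta+\varepsilon\theta'}\equiv G^-_\theta\,(G^0_\theta)^-_{\theta'},\qquad
G^0_{\theta+\varepsilon\theta'}\equiv(G^0_\theta)^0_{\theta'} .
\end{equation}
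We write $[Y^\alpha]$ and $[X^g]$ for coefficient extraction. If
$\omega(\beta,\alpha)=0$, then $Y^\beta$ commutes with $Y^{\alpha-\beta}$. By
the Baker-Campbell-Hausdorff formula we therefore have:
\begin{equation}\label{eq:hom}
\text{$[Y^\alpha]\log$ is additive on series supported on the kernel of
$\omega(-,\alpha)$.}
\end{equation}
The \emph{initial data} of $G$ are the coefficients
$\iota_\alpha(G)=[Y^\alpha]\log G^0_{\omega(-,\alpha)}$. The difference
$\iota_\alpha(G)-G_\alpha$ depends only on terms of smaller degree. Hence there
is a unique $G=G(\Sigma)$ with
\[
\sum_\alpha\iota_\alpha(G)Y^\alpha=\sum_i\log\E_i .
\]
This element encodes the quantum scattering diagram of $\Sigma$, as in
\cite{KS,Br}. We call $\theta$ \emph{generic in} $\alpha^\perp$ if its kernel in
$N\otimes\Q$ is $\Q\alpha$. The \emph{wall functions} are the series
$G^0_\theta$ for such $\theta$.

\section{Theta functions}\label{sec:theta}

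Let $\widehat\cT$ be the algebra of series in the $X^g$, over $\Q((v))$, which
are supported on a finite union of sets $g+\tB\N^n$. With $G=G(\Sigma)$, put
\[
z_\theta=(G^-_\theta)^{-1}z\,G^-_\theta,\qquad a_g(z)=[X^g]\,z_{\bar g},
\qquad(z\in\widehat\cT).
\]
We call $z$ \emph{positive} if every $z_\theta$ has coefficients in
$\N[v^{\pm1}]$. Products of positive elements are positive. Note that
$z_\theta=z$ if $\theta$ is positive on $N^+$.

By triangularity there is a unique $\vartheta_g$, supported on $g+\tB\N^n$,
with $a_{g'}(\vartheta_g)=\delta_{g,g'}$ for all $g'$. Every $z$ equals
$\sum_g a_g(z)\vartheta_g$.

\begin{Lem}\label{lem:mono}
If $g_i\ge0$ for $1\le i\le n$, then $\vartheta_g=X^g$.
\end{Lem}

\begin{proof}
Let $g'=g+\tB\alpha$ with $\alpha\in N^+$. The exponent $g'$ can occur in
$(X^g)_\theta$ only if $\theta(\alpha)<0$. But
$\bar g'(\alpha)=\bar g(\alpha)\ge0$, so $a_{g'}(X^g)=0$.
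\end{proof}

Fix $z$, $g$ and $\theta$. Only classes of degree at most some $k$ affect
$[X^g]z_\theta$. By \eqref{eq:perturb}, adding to $\theta$ a small form which
is positive on $N^+$ does not change this coefficient. So we may assume that
$\theta$ is generic. The half-line $\theta+\R_{\ge0}\bar g$ then crosses the
hyperplanes $\alpha^\perp$ with $|\alpha|\le k$ one at a time, at points
$\theta_\nu\in\alpha_\nu^\perp$ with $\alpha_\nu$ primitive. Modulo degree $>k$,
each $G^0_{\theta_\nu}$ is a wall function. Let $f_\nu$ be $G^0_{\theta_\nu}$
if $\bar g(\alpha_\nu)>0$, and its inverse otherwise. Let $\theta'_\nu$ be a
point of the half-line just after $\theta_\nu$.

\begin{Lem}\label{lem:rec}
With $g_{\nu j}=g-j\tB\alpha_\nu$, we have
\[
[X^g]z_\theta=a_g(z)+\sum_\nu\sum_{j\ge1}
[X^{g_{\nu j}}]z_{\theta'_\nu}\cdot[X^g]\big(f_\nu^{-1}X^{g_{\nu j}}f_\nu\big).
\]
\end{Lem}

\begin{proof}
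By \eqref{eq:perturb}, the expansion of $z$ just before $\theta_\nu$ is
$f_\nu^{-1}z_{\theta'_\nu}f_\nu$. This accounts for the double sum. Far out on
the half-line, the expansion is the conjugate of $z_{\bar g}$ by a series
supported on the kernel of $\bar g$. Such a conjugation preserves the
coefficient of $X^g$, because $Y^\alpha$ commutes with $X^{g-\tB\alpha}$ when
$\bar g(\alpha)=0$.
\end{proof}

Iterating Lemma~\ref{lem:rec} expresses $\vartheta_g$ as a sum over broken
lines, which is the definition used in \cite{GHKK,DM}.

\section{Dependence on the seed}\label{sec:mut}

Let $\Sigma'$ be the mutation of $\Sigma$ at $k$, and write
$[x]_+=\max(x,0)$. We identify the lattices of $\Sigma'$ with $M$ and $N$ by
means of the bases
\[
f'_k=-f_k+\sum_i[-b_{ik}]_+f_i,\quad f'_j=f_j,\qquad
e'_k=-e_k,\quad e'_j=e_j+[b_{kj}]_+e_k\qquad(j\ne k).
\]
By the mutation rules of \cite[Section 3]{BZ}, this respects $\Lambda$ and
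$\tB$, so it identifies the two quantum tori. Put $\E=\E_k$, and let $\E'$ be
the same series in $Y_k^{-1}$. The new cluster variable is
$X^{f'_k}(1+q^{-c_k/2}Y_k)$. It follows from \eqref{eq:bend} that the
expansions $z$ and $z'$ of an element of the quantum cluster algebra in
$\Sigma$ and $\Sigma'$ are related by $z'=\E^{-1}z\,\E$.

\begin{Lem}\label{lem:mut}
We have $\E^{-1}G(\Sigma)=G(\Sigma')\,\E'^{-1}$.
\end{Lem}

\begin{proof}
Grade by $\|\alpha\|=\sum_{j\ne k}\alpha_j$. We work with series $H$ in classes
with $\alpha_j\ge0$ for $j\ne k$, whose part of degree $0$ is $1$, and whose
other homogeneous parts have exponents of $Y_k$ bounded below. Factorizations
and initial data make sense for such series. Let $\lambda_\alpha$ be the
coefficients of $\sum_{j\ne k}\log\E_j$, and consider the conditions
\begin{equation}\label{eq:star}
\iota_\alpha(H)=\lambda_\alpha\ \text{ if }\omega(e_k,\alpha)\le0,\qquad
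\iota_\alpha(\E H\E^{-1})=\lambda_\alpha\ \text{ if }\omega(e_k,\alpha)\ge0 .
\end{equation}
They hold for $H=\E^{-1}G(\Sigma)$. Indeed, a left factor $\E$ is absorbed by
$G^-_\theta$ when $\theta(e_k)<0$, a right factor $\E$ is absorbed by
$G^+_\theta$ when $\theta(e_k)>0$, and \eqref{eq:hom} applies when
$\theta(e_k)=0$.

We claim that \eqref{eq:star} determines $H$, and forces the homogeneous parts
of $H$ and of $\E H\E^{-1}$ to be finite sums. Write $\log H=u+w+\cdots$, with
$u$ in degrees $<s$ and $w$ of degree $s$, and assume the claim in degrees
$<s$. For $\|\alpha\|=s$ we have $\iota_\alpha(H)=\iota_\alpha(e^u)+[Y^\alpha]w$,
and likewise after conjugation by $\E$. Split $w=w_1+w_2$ according as
$\omega(e_k,\alpha)\le0$ or $>0$. Then \eqref{eq:star} determines $w_1$ and
$\E w_2\E^{-1}$, and shows that they are finite sums. By \eqref{eq:bend}, so
are $\E w_1\E^{-1}$ and $w_2$. This proves the claim.

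Now let $H'=G(\Sigma')\E'^{-1}$ and $H''=\E'^{-1}H'\E'$. By the above, applied
to $\Sigma'$, both have finite homogeneous parts. The initial data of $H'$ for
$\omega(e_k,\alpha)\le0$, and those of $H''$ for $\omega(e_k,\alpha)\ge0$, are
those of $G(\Sigma')$. The map $T\alpha=\alpha-c_k^{-1}\omega(e_k,\alpha)e_k$
preserves $\omega$, and so acts on the $Y^\alpha$. We have $e'_j=e_j$ if
$b_{kj}\le0$, and $Te'_j=e_j$ if $b_{kj}\ge0$. Moreover
\[
\E\,Y^\alpha\,\E^{-1}=T(\E'^{-1}Y^\alpha\E').
\]
Indeed, for $\omega(e_k,\alpha)=-sc_k\le0$ both sides are
$\sum_i\binom si Y^{\alpha+ie_k}$, with symmetric $q^{c_k}$-binomial
coefficients, and these $Y^\alpha$ generate the skew field of fractions. Hence
$\E H'\E^{-1}=T(H'')$, and $H'$ satisfies \eqref{eq:star}.
\end{proof}

\begin{Prop}\label{prop:mut}
An element of the quantum cluster algebra which is positive for one seed is
positive for every seed.
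\end{Prop}

\begin{proof}
Let $z$ be positive, and let $H$ be the series of Lemma~\ref{lem:mut}. If
$\theta(e'_k)>0$, then $G(\Sigma)^-_\theta=\E H^-_\theta$ and
$G(\Sigma')^-_\theta=H^-_\theta$. So $z'_\theta=z_\theta$. If $\theta(e'_k)<0$,
the same argument with the two seeds exchanged shows that $z'_\theta$ has the
same coefficients as one of the expansions of $z$. The case $\theta(e'_k)=0$
follows from \eqref{eq:perturb}.
\end{proof}

\section{A resolution indexed by cyclic partitions}\label{sec:res}

Fix integers $a,b,r\ge1$. Put $m=\gcd(a,b)$ and $(\bar a,\bar b)=(a,b)/m$. Let
$I=I'\sqcup I''$ with $|I'|=a$ and $|I''|=b$. The group
$\fS=\fS_a\times\fS_b$ acts on $I$. For $y\in\R^I$, let $y'$ and $y''$ be the
sums of its coordinates over $I'$ and $I''$, and put $\theta(y)=by'-ay''$. We
identify a subset $A\subseteq I$ with its indicator vector, and call
$(|A\cap I'|,|A\cap I''|)$ its \emph{size}.

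Choose a primitive $m$th root of unity $\zeta$, and integers with
$\lambda'\bar a+\lambda''\bar b=1$. Set
\[
\varepsilon=(-1)^{r\bar a\bar b},\qquad \eta=\varepsilon^{m-1}\zeta,\qquad
\chi(y)=\eta^{\lambda'y'+\lambda''y''}.
\]
Since $\eta^m=1$, this is an $\fS$-invariant character of $\cL=\Z^I/\Z I$. If
$A$ has size $s(\bar a,\bar b)$, then $\chi(A)=\eta^s$.

Let $\cP=\C[\tau,\kappa_{ij}\mid i\in I',\,j\in I'']$, with all variables of
degree $1$. Write $\kappa(A,A')$ for the product of the $\kappa_{ij}$ with
$i\in A$ and $j\in A'$. Let $J\subset\cP$ be the ideal generated by the
binomials
\begin{equation}\label{eq:J}
\chi(A)\,\tau^{[-\theta(A)]_+}\kappa(A,A^c)-\tau^{[\theta(A)]_+}\kappa(A^c,A),
\qquad(\varnothing\ne A\subsetneq I).
\end{equation}

A \emph{word} is a sequence $w=((a_1,b_1),\dots,(a_k,b_k))$ of nonzero vectors
of $\N^2$. Put $\nu(w)=\sum_{s<s'}b_sa_{s'}$, and let $\nu^*(w)$ be the maximum
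of $\nu$ over the cyclic rotations of $w$. If $w$ has sum $(a,b)$, moving its
first $s$ letters to the end increases $\nu$ by
\begin{equation}\label{eq:rot}
\theta_s=b(a_1+\dots+a_s)-a(b_1+\dots+b_s).
\end{equation}
Thus $\nu^*(w)=\nu(w)+\max_s\theta_s$.

\begin{Prop}\label{prop:res}
The module $\cP/J$ has an $\fS$-equivariant graded free resolution $\cC$ of
length $a+b-1$. The module $\cC_{k-1}$ is generated by the partitions
$[A_1,\dots,A_k]$ of $I$ into $k$ ordered nonempty blocks, subject to
\begin{equation}\label{eq:cyc}
[A_1,\dots,A_k]=(-1)^{k-1}\chi(A_1)\,[A_2,\dots,A_k,A_1].
\end{equation}
Such a generator has degree $\nu^*(w)$, where $w$ lists the sizes of the blocks.
\end{Prop}

\begin{proof}
The hyperplanes $y_i-y_j\in\Z$ $(i,j\in I)$ triangulate $\R^I/\R I$, with vertex
set $\cL$. The simplices are the translates of the
\[
[A_1,\dots,A_k]=(0,\ A_1,\ A_1\cup A_2,\ \dots,\ A_1\cup\dots\cup A_{k-1}).
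\]
Label a vertex $y$ by the Laurent monomial
\[
\bm(y)=\tau^{\theta(y)}\prod_{i\in I',\,j\in I''}\kappa_{ij}^{\,y_j-y_i},
\]
which has degree $0$. Label a simplex $\sigma$ by the least common multiple
$\bm(\sigma)$ of the labels of its vertices. For the simplex above, this has
degree $\nu(w)+\max_s\theta_s=\nu^*(w)$. Let $\widetilde\cC$ be the free
$\cP$-module on the oriented simplices, with differential
$d\sigma=\sum\pm\,(\bm(\sigma)/\bm(\sigma'))\,\sigma'$, summed over the facets
$\sigma'$ of $\sigma$.

This complex is graded by Laurent monomials. Its part of multidegree
$\tau^{\mu}\prod\kappa_{ij}^{\mu_{ij}}$ is the chain complex of the full
subcomplex on the vertices with $y_j-y_i\le\mu_{ij}$ and $\theta(y)\le\mu$. The
first set of inequalities defines a convex union $\Delta$ of simplices. As
$\theta$ is linear, and integral on vertices, our subcomplex is a deformation
retract of the convex set $\Delta\cap\{\theta<\mu+1\}$. So it is empty or
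contractible. Hence $\widetilde\cC$ resolves the $\cP$-module $\mathsf N$ of
Laurent polynomials generated by the $\bm(y)$.

The group $\cL$ acts on $\widetilde\cC$ by translation, and on $\mathsf N$ by
multiplication with the $\bm(y)$. It acts freely on simplices, and also on
monomials since $y\mapsto\bm(y)$ is injective. Thus both are free over
$\C[\cL]$, and $\cC=\widetilde\cC\otimes_{\C[\cL]}\C_\chi$ is again a
resolution. Translation by $A_1$ gives \eqref{eq:cyc}. We have $\cC_0=\cP$,
and the boundary of $[A,A^c]$ is \eqref{eq:J}.
\end{proof}

\begin{Lem}\label{lem:supp}
Let $F$ be a field with a ring homomorphism $\Z[\zeta]\to F$, such that $\zeta$
has order $m$ in $F$. Let $(z_i)\in F^I$. If the binomials \eqref{eq:J} vanish
at $\tau=0$, $\kappa_{ij}=(z_i-z_j)^r$, then all $z_i$ are equal.
\end{Lem}

\begin{proof}
Otherwise $z$ has at least two level sets $A$, and $\kappa(A,A^c)\ne0$ for each
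of them. By \eqref{eq:J} we get $\theta(A)\le0$. These numbers add up to $0$,
so each level set has size $s(\bar a,\bar b)$ for some $0<s<m$. Fix one of
them. Then $\kappa(A^c,A)/\kappa(A,A^c)=\varepsilon^{s(m-s)}=\varepsilon^{s(m-1)}$.
By \eqref{eq:J} this equals $\chi(A)=\varepsilon^{s(m-1)}\zeta^s$. Hence
$\zeta^s=1$, a contradiction.
\end{proof}

\section{Wall-crossing and Cohen-Macaulay modules}\label{sec:model}

Let $\omega(\alpha',\alpha'')=-rL$ with $r,L\ge1$, and write
$Y^{(a,b)}=Y^{a\alpha'+b\alpha''}$. Consider
\[
f'=\E^{\pi'}(h';Y^{(1,0)}),\qquad f''=\E^{\pi''}(h'';Y^{(0,1)}),\qquad
\pi(a,b)=a\pi'+b\pi''+rab .
\]
Induction on the degree gives unique series $h_{a,b}$ such that
\begin{equation}\label{eq:hab}
f'f''=f''\Big(\prod_{a,b\ge1}\E^{\pi(a,b)}(h_{a,b};Y^{(a,b)})\Big)f',
\end{equation}
where the product is ordered by increasing $a/b$. Fix $(a,b)$ and keep the
notation of Section~\ref{sec:res}. For a word $w$ let $S_w$ be the product of
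the coefficients $[Y^{(a_s,0)}]f'\cdot[Y^{(0,b_s)}]f''$ over its letters.

\begin{Lem}\label{lem:spitzer}
Define
\[
\lambda_{a,b}=\sum_{w}\frac{(-1)^{k-1}}{k}\,q^{rL(\nu^*(w)-ab/2)}S_w,
\]
where $w$ runs over the words with sum $(a,b)$, and $k$ is the length of $w$.
Then
\begin{equation}\label{eq:moeb}
h_{a,b}=\sum_{j\mid m}\frac{\mu(j)}{j}\,(-1)^{(j-1)\pi(a/j,\,b/j)}\,
\lambda_{a/j,\,b/j}(q^j),
\end{equation}
where $\mu$ is the M\"obius function.
\end{Lem}

\begin{proof}
Let $H=f'f''$, and let $H_w$ be the ordered product of the terms of $H$ whose
classes are the letters of $w$. If $w$ has sum $(a,b)$, then
$H_w=q^{rL(\nu(w)-ab/2)}S_wY^{(a,b)}$. We have $H^{-1}=\sum_w(-1)^kH_w$, summed
over all words. Cut each word at the first and at the last index where the
partial sums \eqref{eq:rot}, including $\theta_0=0$, are maximal. This
factorizes $H^{-1}$ into a $\theta$-positive, a $\theta$-null and a
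$\theta$-negative part. Therefore $(H^0_\theta)^{-1}=\sum(-1)^kH_w$, summed over
the words with $\theta_k=0$ and all $\theta_s\le0$.

Cutting these words at their zeros, we find
$\log H^0_\theta=\sum(-1)^{k-1}H_w/z(w)$, where $z(w)$ is the number of
$s\ge1$ with $\theta_s=0$. For any word with sum $(a,b)$, the rotations with all
$\theta_s\le0$ are those maximizing $\nu$, and there are $z$ of them among the
$k$ rotations. Hence $[Y^{(a,b)}]\log H^0_\theta=\lambda_{a,b}$.

On the other hand, $H^0_\theta$ is the part of slope $a/b$ in \eqref{eq:hab}.
So
\[
\lambda_{a,b}=\sum_{j\mid m}\frac1j\,(-1)^{(j-1)\pi(a/j,\,b/j)}\,h_{a/j,\,b/j}(q^j).
\]
Since $\pi(a,b)\equiv j\,\pi(a/j,b/j)$ modulo $2$, we may multiply by
$(-1)^{\pi(a,b)}$ and apply M\"obius inversion.
\end{proof}

\begin{Def}
Let $C$ be $\C$, or a polynomial ring $\C[\gamma]$ with $\deg\gamma>0$. A
\emph{model} for $(h',h'')$ over $C$ consists of the following data.
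\begin{itemize}
\item[(i)] Connected graded commutative algebras $R'$ and $R''$, free of finite
rank over polynomial subrings $C[z']$ and $C[z'']$ with $\deg z'=\deg z''=L$,
such that $\ch R'=h'\ch C$ and $\ch R''=h''\ch C$.
\item[(ii)] An element $K\in R'\otimes_CR''$ of degree $rL$, which agrees with
$(z'-z'')^r$ at all points over the origin of $\operatorname{Spec}C$.
\end{itemize}
\end{Def}

Given a model, let $R_I$ be the tensor product over $C$ of copies of $R'$
indexed by $I'$ and copies of $R''$ indexed by $I''$. Let $z_i\in R_I$ be the
$i$th copy of $z'$ or $z''$. We map $\cP$ to $R_I$ by sending $\tau$ to $0$, and
$\kappa_{ij}$ to $K$ placed in the factors $i$ and $j$. Put
\[
\sB=R_I/JR_I,\qquad
\sM=\big(\sB\otimes\sgn_a^{\pi'}\otimes\sgn_b^{\pi''}\big)^{\fS}.
\]

\begin{Prop}\label{prop:model}
The ring $\sB$ is Cohen-Macaulay of dimension $\dim C+1$. At its points over
the origin of $\operatorname{Spec}C$, all $z_i$ are equal. Moreover
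\[
h_{a,b}\cdot\ch C=q^{-rLab/2}\,\ch\sM .
\]
\end{Prop}

\begin{proof}
The ring $R_I$ is finite and free over $C[z_i\mid i\in I]$, so it is
Cohen-Macaulay of dimension $\dim C+a+b$. The second assertion is
Lemma~\ref{lem:supp}. It implies $\dim\sB\le\dim C+1$. So every prime
containing $JR_I$ has depth at least $a+b-1$. At the other primes,
$\cC\otimes_\cP R_I$ is split exact by Proposition~\ref{prop:res}.

By the acyclicity lemma \cite[Lemme 1.8]{PS}, a complex of finite free modules
of length $s$ is acyclic if it is so at all primes of depth $<s$. Hence
$\cC\otimes_\cP R_I$ is a free resolution of $\sB$ of length $a+b-1$. The
Auslander-Buchsbaum formula now gives the first assertion.

We twist this resolution by the sign characters, take $\fS$-invariants, and
compute the Euler characteristic. Before imposing \eqref{eq:cyc}, the term with
$k$ blocks is a sum over the words $w$ of length $k$. The summand of $w$ is a
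tensor product $U_w$ of symmetric or exterior powers of $R'$ and $R''$ over
$C$, shifted by $rL\nu^*(w)$, and $\ch U_w=S_w\ch C$. Imposing \eqref{eq:cyc}
means taking coinvariants of an action of $\Z/k$. So we must average the traces
of the $k$ rotations.

Consider a rotation of order $j$. It moves $sk'$ letters, where $k=jk'$ and $s$
is prime to $j$. It fixes only the words $w=\bar w^{\,j}$ with $\bar w$ of sum
$(a,b)/j$, and then $j\mid m$. On $U_w=U_{\bar w}^{\otimes j}$ it acts by a
cyclic permutation of the factors, multiplied by three scalars:
\[
(-1)^{k-k'},\qquad \eta^{sm/j},\qquad (-1)^{(j-1)(a\pi'+b\pi'')/j}.
\]
The first two come from \eqref{eq:cyc}, and the third from the sign characters.
The cyclic permutation has trace $S_{\bar w}(q^j)\ch C$. Distinguishing odd and
even $j$, one checks that
\[
\sum_{s\in(\Z/j)^\times}\eta^{sm/j}=\mu(j)\,\varepsilon^{(j-1)m/j}
=\mu(j)\,(-1)^{(j-1)r(a/j)(b/j)} .
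\]
Finally $\nu^*(w)=j\nu^*(\bar w)+\binom j2 ab/j^2$, that is,
\[
\nu^*(w)-\frac{ab}2=j\Big(\nu^*(\bar w)-\frac{ab}{2j^2}\Big).
\]
We multiply by $(-1)^{k-1}/k$ and sum over $k$, $j$ and $\bar w$. The result is
that $q^{-rLab/2}\ch\sM/\ch C$ equals the right-hand side of \eqref{eq:moeb}.
\end{proof}

\section{Truncated polynomial rings}\label{sec:trunc}

Let $H(k,s)=\C[\epsilon]/(\epsilon^k)$ with $\deg\epsilon=s$. Its Hilbert
series is $[k]_s=(1-q^{ks})/(1-q^s)$. Put $\cN=\N[q^{\pm1/2}]$. We will use
repeatedly the following remark. For a prime $k$ not dividing $a$, a sum of $a$
complex $k$th roots of unity is nonzero, because it is congruent to $a$ modulo
the prime ideal above $k$.

\begin{Lem}\label{lem:park}
Let $k$ be a prime not dividing $a$. There is a graded $\fS_a$-module $E$ with
$H(k,s)^{\otimes a}\cong H(k,s)\otimes E$, where $\fS_a$ acts trivially on the
factor $H(k,s)$ on the right.
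\end{Lem}

\begin{proof}
The ring $A=\C[x_1,\dots,x_a]/(x_i^k-x_1^k)_{i\ge2}$, with $\deg x_i=s$, is a
complete intersection of dimension $1$. The invariant element $x_1^k$ is
regular, with quotient $H(k,s)^{\otimes a}$. By the remark above, the invariant
element $\sum x_i$ is also regular. Let $E$ be its quotient. The graded
character of $A$ equals both $\ch H(k,s)^{\otimes a}/(1-q^{ks})$ and
$\ch E/(1-q^s)$.
\end{proof}

\begin{Cor}\label{cor:term}
Suppose that $(1-q^L)h'$ and $(1-q^L)h''$ are products of factors $[k]_s$ with
$k$ prime. Let $P$ be the product of some factors of $(1-q^L)h'$ with
$k\nmid a$, and of some factors of $(1-q^L)h''$ with $k\nmid b$. Then
\[
h_{a,b}\in\cN\cdot\frac{P}{1-q^L}.
\]
\end{Cor}

\begin{proof}
Let $V'$ and $V''$ be the corresponding tensor products of rings $H(k,s)$. Take
the model $C=\C$, $R'=V'[z']$, $R''=V''[z'']$, $K=(z'-z'')^r$. Then
$\sB=V'^{\otimes a}\otimes V''^{\otimes b}\otimes\sB_0$, where $\sB_0$ is the
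ring obtained for $V'=V''=\C$. By Proposition~\ref{prop:model}, the invariant
element $\sum z_i$ is regular on $\sB_0$, with finite-dimensional quotient
$\bar\sB_0$. So, up to a power of $q^{1/2}$, the series $(1-q^L)h_{a,b}$ is the
Hilbert series of
\begin{equation}\label{eq:term}
\big(V'^{\otimes a}\otimes V''^{\otimes b}\otimes\bar\sB_0\otimes
\sgn_a^{\pi'}\otimes\sgn_b^{\pi''}\big)^{\fS}.
\end{equation}
Now apply Lemma~\ref{lem:park} to each of the chosen tensor factors.
\end{proof}

\section{A deformation of the relation}\label{sec:deform}

\begin{Lem}\label{lem:match}
Let $\sM$ be a graded free module of finite rank over $\C[\gamma,w]$, where
$\deg\gamma=\ell$ and $\deg w=p$. Suppose that $\sM$ has an injective
endomorphism of degree $1$. Then
\[
(1-q^\ell)\ch\sM\in\cN h_1+\cN h_p .
\]
\end{Lem}

\begin{proof}
Choose a homogeneous basis, with degrees $n_i$, and put $P=\sum q^{n_i}$. Thus
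$(1-q^\ell)\ch\sM=P/(1-q^p)$. The matrix of the endomorphism has nonzero
determinant. So there is a permutation $\sigma$ for which all the entries in
positions $(\sigma(i),i)$ are nonzero. Their degrees $s_i=n_i+1-n_{\sigma(i)}$
lie in $\ell\N+p\N$. Now
\[
(1-q)P=\sum_i\big(q^{n_{\sigma(i)}}-q^{n_i+1}\big)
=\sum_iq^{n_{\sigma(i)}}(1-q^{s_i}).
\]
Hence $P=\sum q^{n_{\sigma(i)}}[s_i]$, and each $[s_i]$ lies in
$\cN[p]+\cN[\ell]$.
\end{proof}

\begin{Prop}\label{prop:deform}
Let $h'=h_1$ and $h''=h_L$, with $L=p$ or $L=\ell p$. If $\ell\nmid a$, then
$h_{a,b}\in\cN h_1+\cN h_p$. The same holds with the roles of $(h',a)$ and
$(h'',b)$ exchanged.
\end{Prop}

\begin{proof}
The two inputs of a model play symmetric roles, so we treat the first
statement. Let $C=\C[\gamma]$ and $R'=\C[\gamma,x]$, with $\deg\gamma=\ell$ and
$\deg x=1$. With $\deg t=1$ and $\deg u=L$, we choose
\[
\begin{array}{lll}
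R''=\C[t,u]\ \text{ with }\gamma=t^\ell,\quad& K=\big((x-t)^p-u\big)^r,\quad
&\text{if }L=p,\\[1mm]
R''=\C[\gamma,u],& K=\big((x^\ell-\gamma)^p-u\big)^r,&\text{if }L=\ell p .
\end{array}
\]
These are models, with $z'=x^L$ and $z''=u$. Consider the invariant elements
\[
y=\sum_{i\in I'}x_i,\qquad w=\sum_{i\in I'}x_i^p .
\]
At a point of $\sB$ with $\gamma=0$, all $x_i^L$ and all $u_j$ are equal. If
their common value is nonzero, then $w\ne0$. This is clear for $L=p$. For
$L=\ell p$ it holds because $w/x_1^p$ is a sum of $a$ roots of unity of order
dividing $\ell$. So $(\gamma,w)$ is a homogeneous system of parameters of the
Cohen-Macaulay ring $\sB$. Therefore $\sB$, and its direct summand $\sM$, are
free of finite rank over $\C[\gamma,w]$. By Proposition~\ref{prop:model} and
Lemma~\ref{lem:match}, it remains to show that $y$ acts injectively on $\sB$.

Fix $j_0\in I''$. Then $(\gamma,u_{j_0})$ is also a system of parameters, so
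$\sB$ is free over $\C[\gamma,u_{j_0}]$. The determinant of $y$ over this ring
is nonzero as soon as $y$ vanishes at no point of the finite fibre
\[
\gamma=1,\qquad u_{j_0}=0 .
\]
Consider such a point. If $L=\ell p$, Lemma~\ref{lem:supp} gives
$(x_i^\ell-1)^p=u_{j_0}=0$ for all $i$. So $y$ is a sum of $a$ roots of unity
of order dividing $\ell$, and $y\ne0$.

Let $L=p$. The fibre is defined over $\Q(\zeta)$, so the coordinates
$x_i,t_j,u_j$ of our point are algebraic. Fix an $\ell$-adic absolute value on
$\overline\Q$. Since $t_j^\ell=1$, we have $|t_j-1|<1$. We claim that
\[
\rho=\max_{i,j}\big(|x_i-1|,\ |u_j|^{1/p}\big)<1 .
\]
Suppose not, and choose $\lambda\in\overline\Q$ with $|\lambda|=\rho$. The
element $K$ depends only on $x-t$ and $u$, and the binomials \eqref{eq:J} are
homogeneous. So they also vanish at the point with coordinates
\[
(x_i-1)/\lambda,\qquad (t_j-1)/\lambda,\qquad u_j/\lambda^p .
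\]
These are $\ell$-adic integers. Their residues are $\bar x_i$, $0$, $\bar u_j$,
and they are not all zero. In the residue field $\kappa_{ij}$ becomes
$(\bar x_i^{\,p}-\bar u_j)^r$. Since $m$ divides $a$, it is prime to $\ell$, so
$\zeta$ still has order $m$ there. By Lemma~\ref{lem:supp}, all
$\bar x_i^{\,p}$ and $\bar u_j$ are equal to $\bar u_{j_0}=0$. This
contradiction proves the claim.

It follows that $|y-a|<1$. As $\ell\nmid a$, we conclude that $y\ne0$.
\end{proof}

\section{Proof of Theorem~\ref{Thm3}}\label{sec:thm3}

Let $e'$ and $e''$ be the types of $f'$ and $f''$, and put $L=\lcm(e',e'')$.
Then $L$ divides $\omega(\alpha',\alpha'')$, so Section~\ref{sec:model}
applies. Multiplying $h'$ and $h''$ by powers of $q^{1/2}$ only multiplies
$h_{a,b}$ by such a power. We may thus assume that $h'=h_{e'}$ and
$h''=h_{e''}$. The number
\[
e=\gcd(ae',\,be'',\,\ell p)
\]
divides $\per(a\alpha'+b\alpha'')$. By \eqref{eq:hab}, it is enough to prove
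that
\begin{equation}\label{eq:goal}
h_{a,b}\in\sum_{e_1\mid e}\cN h_{e_1}.
\end{equation}
The polynomials $(1-q^L)h_{e'}$ factor as follows.
\[
\begin{array}{c|cccc}
 & L=1 & L=\ell & L=p & L=\ell p\\ \hline
e'=1 & 1 & [\ell]_1 & [p]_1 & [\ell]_1\,[p]_\ell\\
e'=\ell & & 1 & & [p]_\ell\\
e'=p & & & [\ell]_1 & [\ell]_1\,[\ell]_p\\
e'=\ell p & & & & 1
\end{array}
\]
So Corollary~\ref{cor:term} applies. With $P=1$ it proves \eqref{eq:goal} when
$e=\ell p$ or $L=1$. Assume now that $L>1$.

(a) Let $e=\ell$. If $L=\ell$, take $P=1$. Otherwise, we may assume by symmetry
that $p\nmid ae'$. Take $P=[p]_1$ if $L=p$, and $P=[p]_\ell$ if $L=\ell p$.
Then $P/(1-q^L)$ is $h_1$ or $h_\ell$.

(b) Let $e=1$. One of $ae'$, $be''$ is prime to $\ell$, and one of them is
prime to $p$. If $L$ is prime, the input which is prime to $L$ has type $1$,
and we take $P=[L]_1$. If $L=\ell p$, the input prime to $\ell$ supplies a
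factor $[\ell]_1$, and the input prime to $p$ supplies a factor $[p]_\ell$.
(They may be the same input.) In all cases $P/(1-q^L)=h_1$.

(c) Let $e=p$. We may assume that $\ell\nmid ae'$. If $e'=p$, take for $P$ the
whole entry of the table, so that $P/(1-q^L)=h_p$. If $e'=1$, then $L=e''$. For
$L=\ell$, take $P=[\ell]_1$, which gives $h_1$. For $L=p$ and $L=\ell p$, the
assertion is Proposition~\ref{prop:deform}.

This proves \eqref{eq:goal}, and with it Theorem~\ref{Thm3}.

\section{Proof of Theorems~\ref{Thm1} and \ref{Thm2}}\label{sec:thm1}

In a rank $2$ sublattice of $N$ on which $\omega\ne0$, we order the rays
through $N^+$ by setting $\alpha\prec\beta$ if $\omega(\alpha,\beta)<0$.

\begin{Lem}\label{lem:order}
Modulo degree $>k$, a finite product of elementary factors with classes in such
a sublattice can be rewritten as a product of elementary factors in decreasing
order. The new product contains the original factors.
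\end{Lem}

\begin{proof}
As long as two adjacent factors are in increasing order, exchange them by
Theorem~\ref{Thm3}. Two given factors are exchanged at most once. Their
exchange creates finitely many factors of degree $\le k$, all of larger degree
than both. By induction on $j$, only finitely many factors of degree $j$ are
ever created. So the process stops.
\end{proof}

\begin{Prop}\label{prop:walls}
Under the hypothesis of Theorem~\ref{Thm1}, every wall function is congruent,
modulo degree $>k$, to a finite product of elementary factors.
\end{Prop}

\begin{proof}
We use induction on $k$, and compute modulo degree $>k$. Let $\theta$ be generic
in $\alpha_0^\perp$. For $s\ge0$ put $\theta_s=\theta+s\,\omega(-,\alpha_0)$
and $F_s=G^0_{\theta_s}$. Call $s$ \emph{special} if $\theta_s$ vanishes on a
class in $N^+$ of degree $\le k$ which is not proportional to $\alpha_0$. There
are finitely many special values, and $F_s$ is locally constant elsewhere. For
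large $s$, it follows from \eqref{eq:perturb} and \eqref{eq:hom} that $\log F_s$
consists of the initial data on the ray of $\alpha_0$. So $F_s$ is $1$ or some
$\E_i$, which is elementary.

Let $s$ be special, and let $\Gamma$ be the kernel of $\theta_s$ in $N$. On
$\Gamma$, the kernel of $\omega(-,\alpha_0)$ is that of $\theta$. Hence $\Gamma$
has rank $2$, and $\omega\ne0$ on $\Gamma$. Factor $F_s$ over the rays $\rho$ of
$\Gamma$, once in increasing order with factors $F_\rho^{\rm in}$, and once in
decreasing order with factors $F_\rho^{\rm out}$. For $\alpha\in\rho$ these are
$(F_s)^0_{\omega(-,\alpha)}$ and $(F_s)^0_{-\omega(-,\alpha)}$. By
\eqref{eq:perturb} they are wall functions, and on the ray of $\alpha_0$ they
are $F_{s+\varepsilon}$ and $F_{s-\varepsilon}$.

By induction, each $F^{\rm in}_\rho$ agrees in degrees $<k$ with a product of
elementary factors. Terms of degree $k$ are central modulo degree $>k$. So
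replacing the $F_\rho^{\rm in}$ by these products does not change the quotients
$F^{\rm out}_\rho/F^{\rm in}_\rho$. By Lemma~\ref{lem:order}, these quotients
are products of elementary factors. Thus $F_{s-\varepsilon}$ is
$F_{s+\varepsilon}$ times such a product. We conclude by letting $s$ decrease to
$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Let $f$ be an elementary factor of class $\alpha$ and type $e$. Then $e$ divides
$j=\bar g(\alpha)$, so $(1-q^j)h_e\in\cN$ if $j\ge0$, and $(q^j-1)h_e\in\cN$ if
$j\le0$. By \eqref{eq:bend} and Proposition~\ref{prop:walls}, the coefficients
$[X^g](f_\nu^{-1}X^{g_{\nu j}}f_\nu)$ in Lemma~\ref{lem:rec} lie in
$\N[v^{\pm1}]$. Induction on the degree then shows that $z$ is positive if and
only if all $a_g(z)$ lie in $\N[v^{\pm1}]$.

For $z=\vartheta_g$ this gives (a). For a product of theta functions it gives
(b). A cluster monomial is positive for its own seed by (a) and
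Lemma~\ref{lem:mono}. So (c) follows from Proposition~\ref{prop:mut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Take $d_0=\gcd(d_i)$. If the $c_i$ are totally ordered by divisibility, then
Theorem~\ref{Thm1} applies to every seed, possibly after exchanging $\ell$ and
$p$. Otherwise $\{c_i,c_j\}=\{\ell,p\}$ for some $i$ and $j$.

We can make $i$ and $j$ adjacent by mutations. Indeed, let $i,i_1,i_2,\dots$ be
a shortest path from $i$ to $j$. Mutating at $i$ if necessary, we may assume
that $i,i_1,i_2$ is an oriented path. Mutation at $i_1$ then shortens the path.

So we may assume that $\varpi=-\omega(e_i,e_j)>0$. The terms of $G$ in $Y_i$ and
$Y_j$ alone form the product $\E_i\E_j$, since it has the right initial data.
Put $\alpha=e_i+e_j$. Choose $g$ with $\bar g(e_i)>0>\bar g(e_j)$ and
$\bar g(\alpha)=1$. Choose $\theta$ with $\theta(e_i)>0$ and $\theta(\alpha)<0$.
Among $e_i^\perp$, $e_j^\perp$ and $\alpha^\perp$, the half-line
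$\theta+\R_{\ge0}\bar g$ crosses only $\alpha^\perp$. By Lemmas~\ref{lem:rec}
and \ref{lem:spitzer}, the coefficient of $X^g$ in
$(\vartheta_{g-\tB\alpha})_\theta$ is a power of $v$ times
\[
\frac{(1-q)(1-q^\varpi)}{(1-q^\ell)(1-q^p)}=1-q+\cdots .
\]
Hence this theta function is not positive.
\end{proof}

\section{Other symmetrizers}\label{sec:sym}

For cluster monomials, the hypothesis on $D$ can be relaxed.

\begin{Thm}\label{thm:split}
Let $\delta\ge1$ divide all entries of $DB$, and suppose that
$d_i/\gcd(d_i,\delta)\in\{1,\ell,\ell p\}$ for all $i$. Then the conclusion of
Theorem~\ref{Thm1}~{\rm(c)} holds.
\end{Thm}

\begin{proof}
The hypothesis is preserved by mutation. By Proposition~\ref{prop:mut}, it
suffices to show that $X^g$ is positive when $g_1,\dots,g_n\ge0$. We have
\[
(X^g)_\theta=X^g\,\sigma_g(G^-_\theta)^{-1}G^-_\theta,\qquad\text{where }
\sigma_g(Y_i)=v^{2d_ig_i}Y_i .
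\]
Put $\hat d_i=\lcm(d_i,\delta)$. Replace each vertex $i$ by vertices $(i,s)$,
with $0\le s<\hat d_i/d_i$. Give them the symmetrizer entries $\hat d_i$, and
the exchange matrix with entries $d_ib_{ij}/\hat d_i\in\Z$. With principal
coefficients this defines a quantum seed $\hat\Sigma$, which satisfies the
hypothesis of Theorem~\ref{Thm1} with $d_0=\delta$. Let $\hat G=G(\hat\Sigma)$.

The assignment $\phi(\hat Y_{i,s})=v^{(2s+1)d_i-\hat d_i}Y_i$ is an algebra
homomorphism, and $\phi(\prod_s\hat\E_{i,s})=\E_i$. It commutes with the
factorizations attached to $\theta$ and to its pullback $\hat\theta$. Comparing
initial data gives $\phi(\hat G)=G$, and so
$\phi(\hat G^-_{\hat\theta})=G^-_\theta$.

For each $i$, the numbers $d_i(s+g_i)$ are a permutation of numbers
$d_is+\hat d_i\,\hat g_{i,s}$ with $\hat g_{i,s}\in\N$. The series
$\hat G^-_{\hat\theta}$ is invariant under permutations of the copies of $i$.
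Hence $\sigma_g(G^-_\theta)=\phi\,\sigma_{\hat g}(\hat G^-_{\hat\theta})$. Thus
$X^{-g}(X^g)_\theta$ is the image under $\phi$ of
$X^{-\hat g}(X^{\hat g})_{\hat\theta}$. The latter has coefficients in
$\N[v^{\pm1}]$ by Theorem~\ref{Thm1}~(a) and Lemma~\ref{lem:mono}.
\end{proof}

\section{Examples}\label{sec:ex}

In this section $\ell=3$ and $p=2$. The inputs have odd parity, and we omit
overall powers of $q^{1/2}$.

\subsection{Types $1$ and $6$}
Let $e'=1$, $e''=6$ and $r=1$. For $b=1$ we have $\bar\sB_0=\C$, and
\eqref{eq:term} is the $a$th exterior power of $H(6,1)$. This gives
\[
h_{2,1}=\frac{[5]}{1-q^2}=h_2+q^3h_1,\qquad
h_{3,1}=\frac{[5](1+q^2)}{1-q^3}.
\]
Both series have poles besides $q=1$, so the periods $2$ and $3$ really occur.
When two such walls meet, the factor $1-q+q^2$ of the introduction appears. The
numerator of $h_2$ absorbs it, since $[3](1-q+q^2)=1+q^2+q^4$.

\subsection{Types $1$ and $2$}\label{ex:dp}
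Let $e'=1$, $e''=2$, $r=1$ and $(a,b)=(2,3)$. Then $\bar\sB_0$ is the cohomology
ring of the del Pezzo surface of degree $6$. It has the trivial representation
of $\fS_2\times\fS_3$ in degrees $0$, $2$ and $4$, and the two reflection
representations in degree $2$. These five summands contribute to
\eqref{eq:term}, in this order,
\[
1,\qquad q^2,\qquad q^4,\qquad q+q^2+q^3,\qquad 1+2q+2q^2+2q^3+q^4 .
\]
None of the first three lies in $\cN[2]+\cN[3]$, and neither does their sum. So
the model of Section~\ref{sec:trunc} cannot prove Theorem~\ref{Thm3} summand by
summand. The total is nevertheless
\[
2+3q+4q^2+3q^3+2q^4=(2+q+q^2)[3]+q^3[2],
\]
as Proposition~\ref{prop:deform} predicts.

\subsection{Where the argument stops}
The proof of Proposition~\ref{prop:deform} uses two facts: the roots of
$t^\ell=1$ are all congruent modulo $\ell$, and $\zeta$ keeps its order modulo
$\ell$. The first has no analogue for an exponent with two prime factors. The
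second fails when $\ell\mid m$, a case which we could ignore only because
$\ell^2$ does not divide the lacing number. We do not know whether
Theorem~\ref{Thm2} holds, for instance, for the symmetrizers with entries in
$\{1,36\}$.

\end{document}
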